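\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\us}{u^\star}
\newcommand{\nd}{\medskip\noindent}

\title{A short proof of the kinetic characterization\\ of vortex vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bochard and Ignat proved that, in dimension $N\geq 3$, a measurable unit vector
field obeying their kinetic formulation on a connected open set is either
constant or a vortex. We give a short, self-contained proof. The kinetic
equation yields a linear relation between the values of the field at two
points, and the vortex is obtained from this relation by comparing three
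coefficients. The argument needs no traces, Lebesgue points, averaging formula
or geometry of characteristic lines.
\end{abstract}

\section{Introduction}

The object of this note is the vortex vector field
\[
\us(x)=\frac{x}{|x|},\qquad x\in\R^N\setminus\{0\}.
\]
It is the gradient of the distance to the origin, and so it solves
\begin{equation}\label{eq:eik}
|u|=1\quad\text{and}\quad\nabla\times u=0 .
\end{equation}
The system \eqref{eq:eik} has many other weak solutions, for instance the
gradient of the distance to any closed set, outside that set. One way of
singling out the vortex is to restrict the size of the singular set, as in
Caffarelli--Crandall \cite{CC}. Another, which requires no regularity, is to
impose transport equations on the functions
\begin{equation}\label{eq:chi}
\chi(x,\xi)=\begin{cases}1&\text{if } u(x)\cdot\xi>0,\\
0&\text{otherwise,}\end{cases}
\qquad \xi\in\Ss^{N-1}.
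\end{equation}
We recall what this gives in the plane before turning to higher dimensions.
Throughout, $\xi^\perp$ is the hyperplane orthogonal to $\xi$.

\subsection{The kinetic formulation in the plane}

For $N=2$, a smooth solution of \eqref{eq:eik} is constant along its
characteristics, and as a result $\chi(\cdot,\xi)$ is locally constant on the
lines orthogonal to $\xi$ (see DeSimone--Kohn--M\"uller--Otto \cite{DKMO} and
Jabin--Perthame \cite{JP}). Jabin, Otto and Perthame \cite{JOP} showed that this
property persists, in the sense of distributions, for the zero-energy states of
a line-energy Ginzburg--Landau model. They also showed that a unit vector field
with this property is locally Lipschitz off a locally finite set, and equals
$\pm\us(\cdot-P)$ near each point $P$ of that set.

Their result was applied to Sobolev solutions of \eqref{eq:eik} by Ignat
\cite{I} and De Lellis--Ignat \cite{DI}, and extended to non-Euclidean norms by
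Bochard--Pegon \cite{BP}. A different approach to planar zero-energy states is
due to Goldman--Merlet--Pegon--Serfaty \cite{GMPS}.

\subsection{The kinetic formulation in higher dimensions}

Bochard and Ignat \cite{BI} proposed the following generalization.

\begin{df}[Kinetic formulation]
Let $\Omega\subset\R^N$ be open. A Lebesgue measurable field
$u:\Omega\to\R^N$ satisfies the kinetic formulation if, for all
$\xi\in\Ss^{N-1}$,
\begin{equation}\label{eq:kin}
h\cdot\nabla_x\chi(\cdot,\xi)=0\quad\text{in }\mathcal D'(\Omega)
\quad\text{for all }h\in\xi^\perp .
\end{equation}
\end{df}

Constant fields and the vortices $\pm\us(\cdot-P)$ satisfy \eqref{eq:kin},
because for them $\chi(x,\xi)$ depends on $x$ only through $x\cdot\xi$. In the
plane there are many other local solutions. For $N\geq3$ there are no others of
unit length, and this is the fact we reprove.

\section{Main results}

The following is the main theorem of \cite{BI} (Theorem 8 there; we use the
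numbering of the arXiv version).

\begin{thm}[Bochard--Ignat]\label{thm:main}
Let $\Omega$ be a connected open subset of $\R^N$, $N\geq3$. Suppose that
$u:\Omega\to\R^N$ is Lebesgue measurable, has unit length a.e., and satisfies
the kinetic formulation \eqref{eq:kin}. If $u$ is not constant, then there are
$P\in\R^N$ and $\gamma\in\{\pm1\}$ such that
\[
u(x)=\gamma\,\frac{x-P}{|x-P|}\qquad\text{for a.e. }x\in\Omega .
\]
\end{thm}

The only earlier proof we know is the one in \cite{BI}. It starts from an
ordering property for pairs of Lebesgue points and, following \cite{JOP},
constructs a trace of $u$ on segments. It then shows that two characteristics
are coplanar, rules out parallel characteristics with opposite orientations,
locates their intersection by means of the trace, and determines the sign.
Finally it applies an incidence result on families of pairwise coplanar lines.

Our strategy is to record the kinetic formulation as one linear relation that
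keeps track of the sign.

\begin{pro}[Two-point relation]\label{pro:two}
Let $B\subset\R^N$ be an open ball, $N\geq 2$, and let $u:B\to\R^N$ be a
measurable field satisfying \eqref{eq:kin}. Then for a.e. $(x,y)\in B\times B$,
\begin{equation}\label{eq:two}
u(y)=\lambda\,u(x)+\mu\,(y-x)\qquad\text{for some }\lambda>0,\ \mu\in\R .
\end{equation}
\end{pro}

We apply \eqref{eq:two} to the three sides of a triangle $0,x,y$. The two sides
through the origin show that $u(x)$ points in the direction of $u(0)+m(x)x$ for
a scalar function $m$. The third side shows that $m$ is constant. This produces
the center and the sign of the vortex at once, and constant fields appear as the
case $m=0$.

The ingredients have the following origins. Proposition~\ref{pro:two} is an
almost everywhere form of the ordering property of \cite[Proposition 3.1]{JOP}
and \cite[Proposition 17]{BI}. The invariance of the direction of a projection
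of $u$, on which our proof of it rests, is observed in \cite[Section 7]{BI} for
the single direction $h=e_N$. The proof that $m$ is constant adapts the textbook
argument that a linear map for which every nonzero vector is an eigenvector is a
homothety (see, e.g., \cite[Lemma 2.1]{SP}). The passage from balls to $\Omega$
is by connectedness, as in \cite{BI}. What is new is the use of \eqref{eq:two}
on a triangle, which replaces both the theory of traces and the geometry of
characteristics. None of the results just cited is assumed below.

With little extra work, the argument describes all solutions of \eqref{eq:kin},
whatever their length, and shows that a null set of directions can be ignored.

\begin{thm}\label{thm:general}
Let $\Omega\subset\R^N$ be connected and open, $N\geq3$. For a measurable field
$u:\Omega\to\R^N$, the following are equivalent:
\begin{enumerate}
\item[(i)] \eqref{eq:kin} holds for every $\xi\in\Ss^{N-1}$;
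\item[(ii)] \eqref{eq:kin} holds for $\h^{N-1}$-a.e. $\xi\in\Ss^{N-1}$;
\item[(iii)] $u(x)=\lambda(x)(e+mx)$ a.e., for some $e\in\R^N$, $m\in\R$ and
some measurable function $\lambda>0$.
\end{enumerate}
\end{thm}

Proposition~\ref{pro:two} is proved in Section~\ref{sec:two} and
Theorem~\ref{thm:main} in Section~\ref{sec:main}. Section~\ref{sec:general},
which is not needed for Theorem~\ref{thm:main}, treats
Theorem~\ref{thm:general}.

\section{A relation between pairs of points}\label{sec:two}

\begin{proof}[Proof of Proposition \ref{pro:two}]
After a change on a null set, $u$ is a Borel map. Fix $h\neq0$, and set
$B_h=B\cap(B-h)$ and $S_h=\Ss^{N-1}\cap h^\perp$.

\nd{\it Step 1: For every $\xi\in S_h$, we have $\chi(x+h,\xi)=\chi(x,\xi)$ for
a.e. $x\in B_h$.} Let $\varphi\in C_c^\infty(B_h)$. Since $B$ is convex,
$\varphi(\cdot-th)\in C^\infty_c(B)$ for $0\leq t\leq1$. Since $h\in\xi^\perp$,
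\eqref{eq:kin} gives
\[
\int_{B_h}\big(\chi(x+h,\xi)-\chi(x,\xi)\big)\varphi(x)\,dx
=-\int_0^1\!\!\int_B\chi(x,\xi)\,h\cdot\nabla\varphi(x-th)\,dx\,dt=0 .
\]

\nd{\it Step 2: Relation \eqref{eq:two} holds at $(x,x+h)$ for a.e.
$x\in B_h$.} Let $a$ and $b$ be the orthogonal projections of $u(x)$ and
$u(x+h)$ on $h^\perp$. By Step 1 and Fubini's theorem, for a.e. $x\in B_h$ the
sets
\[
\{\xi\in S_h:\ a\cdot\xi>0\}\quad\text{and}\quad\{\xi\in S_h:\ b\cdot\xi>0\}
\]
agree up to an $\h^{N-2}$-null set. The first is the open hemisphere of $S_h$
with pole $a/|a|$, or is empty if $a=0$, and likewise for the second.
Hemispheres have positive measure, and two hemispheres with different poles
differ by a set of positive measure. Hence $b=\lambda a$ for some $\lambda>0$,
that is, $u(x+h)-\lambda u(x)\in\R h$.

\nd{\it Step 3: Conclusion.} The set of triples $(p,\lambda p+\mu q,q)$ with
$p,q\in\R^N$, $\lambda>0$, $\mu\in\R$ is $\sigma$-compact, so the pairs $(x,y)$
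satisfying \eqref{eq:two} form a Borel set. As $h\neq 0$ was arbitrary, Fubini's
theorem in the variables $(x,h)=(x,y-x)$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Let $\V$ be the family consisting of the constant unit fields and the vortices
$\pm\us(\cdot-P)$, $P\in\R^N$. Without assuming that $u$ is nonconstant, we show
that it agrees a.e. with a member of $\V$.

\nd{\bf Case I: $\Omega$ is a ball $B$.} By Proposition~\ref{pro:two} and
Fubini's theorem, there is $x_0\in B$ such that $u(x_0)\neq0$ and \eqref{eq:two}
holds at $(x_0,x)$ for a.e. $x\in B$. Translate so that $x_0=0$, and put
$e=u(0)$. Then for a.e. $x\in B$ we can write
\begin{equation}\label{eq:ansatz}
u(x)=\lambda(x)\big(e+m(x)\,x\big),\qquad\lambda(x)>0,\quad m(x)\in\R .
\end{equation}
Insert \eqref{eq:ansatz} into \eqref{eq:two} and divide by $\lambda(y)$. For
a.e. $(x,y)\in B\times B$ we obtain real numbers $s,t$ such that
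\[
e+m(y)\,y=s\big(e+m(x)\,x\big)+t\,(y-x).
\]
Since $N\geq3$, the vectors $e,x,y$ are linearly independent for a.e. $(x,y)$.
Comparing their coefficients gives
\[
1=s,\qquad 0=s\,m(x)-t,\qquad m(y)=t .
\]
Thus $m(x)=m(y)$ for a.e. $(x,y)$, and by Fubini's theorem $m$ is a.e. equal to
a constant. Now \eqref{eq:ansatz} and $|u|=1$ yield
\[
u(x)=\frac{e+mx}{|e+mx|}\qquad\text{for a.e. }x\in B .
\]
This field is constant if $m=0$. Otherwise it is the vortex with center $P=-e/m$
and sign $\gamma=m/|m|$.

\nd{\bf Case II: $\Omega$ is any connected open set.} Two members of $\V$ that
agree a.e. on a nonempty open set are identical, because both are real analytic
on the connected set obtained by removing at most two points from $\R^N$. For
$w\in\V$, let $\Omega_w$ be the union of the open balls in $\Omega$ on which
$u=w$ a.e. The open sets $\Omega_w$ are therefore pairwise disjoint, and they
cover $\Omega$ by Case I. Hence $\Omega=\Omega_w$ for one $w\in\V$. Countably
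many of these balls cover $\Omega$, so $u=w$ a.e. in $\Omega$. \qed

\begin{rem}
The hypothesis $N\geq3$ is used only for the linear independence of $e,x,y$.
The constraint $|u|=1$ is used only to find a point with $u(x_0)\neq0$ and, at
the end of Case I, to eliminate $\lambda$.
\end{rem}

\section{Vector fields of arbitrary length}\label{sec:general}

\begin{proof}[Proof of Theorem \ref{thm:general}]
If (iii) holds, then $\chi(x,\xi)$ is a.e. the indicator function of
$\{e\cdot\xi+m\,x\cdot\xi>0\}$. This depends on $x$ only through $x\cdot\xi$,
which gives (i). Clearly (i) implies (ii).

Assume (ii), and let $Z\subset\Ss^{N-1}$ be a Borel null set outside which
\eqref{eq:kin} holds. The finite Borel measure
\[
A\longmapsto\int_{\Ss^{N-1}}\h^{N-2}(A\cap h^\perp)\,d\h^{N-1}(h)
\]
on $\Ss^{N-1}$ is rotation invariant, so it is a multiple of $\h^{N-1}$.
Consequently $\h^{N-2}(Z\cap S_h)=0$ for a.e. $h\in\R^N$. The proof of
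Proposition~\ref{pro:two} needs the conclusion of its Step 1 only for a.e. $h$
and $\h^{N-2}$-a.e. $\xi\in S_h$. Hence \eqref{eq:two} holds a.e. in $B\times B$
for every ball $B\subset\Omega$.

Set $v=u/|u|$ where $u\neq0$, and $v=0$ elsewhere. On a given ball, either $u=0$
a.e., or we can choose $x_0$ as in Case I and obtain \eqref{eq:ansatz} with $m$
constant. So on every ball $v$ agrees a.e. with a member of $\V\cup\{0\}$. The
argument of Case II applies unchanged to this family, and shows that $v$ agrees
a.e. in $\Omega$ with a single one of its members. This is (iii).
\end{proof}

\end{document}
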